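\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Slopes of curves on Fano manifolds via vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hwang, Kim, Lee and Park classified the smooth curves that slope
destabilize an anticanonically polarized Fano manifold of dimension
$n\geq 3$. We give a short proof of their theorem whose only
substantial input is Kawamata--Viehweg vanishing. It uses no
deformation of rational curves, no Mori theory and no earlier
characterization of projective space. The same lemmas yield Fujita's
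refinement, which lists the three pairs that occur.
\end{abstract}
\maketitle

\section{Introduction}

A Fano manifold $X$ can carry a K\"ahler--Einstein metric only if
$(X,-K_X)$ is K-semistable. The slope stability of Ross and Thomas
(\cite{RT06}, \cite{RT07}) tests this condition on one subscheme $Z$
at a time. The test involves only intersection numbers on the blowup
along $Z$ and the Seshadri constant $\epsilon(Z)$ of $-K_X$. For a
smooth curve the intersection numbers are easy to compute, so the
problem is to understand what a large Seshadri constant implies.

Hwang, Kim, Lee and Park \cite{HKLP} solved this problem by producing
rational curves of low degree that meet $Z$. They rely on the
characterization of $\PP^n$ by Cho, Miyaoka and Shepherd-Barron
\cite{CMS}, on an existence theorem for rational curves due to
Koll\'ar, Miyaoka and Mori, and on a theorem of Szurek and
Wi\'sniewski about Fano bundles. Fujita \cite{F11} then determined the
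pairs $(X,Z)$ themselves. He combines their theorem with the structure
theory of extremal contractions and with classification results of
Tsukioka and of Mori and Mukai.

\medskip
This paper proves both results without those tools. The geometric
part of the argument is the following statement, which can also be
read off from \cite[Theorem~4.1]{F11}.

\begin{theorem}\label{thm:A}
Let $Z$ be a smooth curve in a Fano manifold $X$ of dimension
$n\geq 3$. If $\epsilon(Z)>n$, then $X\cong\PP^n$ and $Z$ is a line.
\end{theorem}

A short computation then gives the main theorem of \cite{HKLP}.

\begin{theorem}[{\cite[Theorem~1.2]{HKLP}}]\label{thm:B}
Let $Z$ be a smooth curve in a Fano manifold $X$ of dimension
$n\geq 3$.
\begin{enumerate}
\item If $(X,-K_X)$ is not slope stable with respect to $Z$, then $Z$
is rational and one of the following holds:
\begin{enumerate}
\item $N_{Z/X}$ is trivial and $\epsilon(Z)=n$;
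\item $N_{Z/X}\cong\cO_{\PP^1}^{\oplus (n-2)}\oplus\cO_{\PP^1}(-1)$;
\item $X\cong\PP^n$ and $Z$ is a line.
\end{enumerate}
\item Unless $Z$ is a rational curve as in {\rm (b)}, $(X,-K_X)$ is
slope semistable with respect to $Z$.
\end{enumerate}
\end{theorem}

No further lemma is needed for Fujita's refinement.

\begin{theorem}[{\cite[Theorem~1.1]{F11}}]\label{thm:C}
For $X$ and $Z$ as above, $(X,-K_X)$ fails to be slope stable with
respect to $Z$ exactly in the following cases:
\begin{enumerate}
\item[(a)] $X\cong\PP^1\times\PP^{n-1}$ and
$Z=\PP^1\times\{\mathrm{point}\}$;
\item[(b)] $X$ is the blowup of $\PP^n$ along a linear $\PP^{n-2}$,
and $Z$ is a nontrivial fiber of the blowup;
\item[(c)] $X\cong\PP^n$ and $Z$ is a line.
\end{enumerate}
It fails to be slope semistable with respect to $Z$ exactly in case
{\rm (b)}.
\end{theorem}

We work with the divisors $L_x=\sigma^*(-K_X)-xE$ on the blowup
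$\sigma:Y\to X$ along $Z$, for $x=n$ and $x=n+1$. Vanishing lifts
their sections from the exceptional divisor $E$. It also shows, in the
relevant cases, that they are not big. These two facts extend a
morphism from $E$ to $Y$, and from the extension we write down an
isomorphism between $X$ and the expected model.

The lifting of sections from $E$ was used by Liu and Zhuang \cite{LZ}
for the blowup of a point. Li and Miao \cite[Section~2.2]{LM} adapted
their argument to submanifolds with trivial normal bundle, which is
the situation of case (a); see also \cite[Appendix~B]{LMZ}. The proofs
in \cite{LZ} and \cite{LM}, which allow $X$ to be singular, apply the
base point free theorem, exclude a birational contraction by cutting
down to surfaces, and show that the contraction is a $\PP^1$-bundle.
Lemmas~\ref{lem:big}, \ref{lem:extend} and \ref{lem:iso} below let us
bypass these three steps, and they do not require the normal bundle to
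be trivial. Applying vanishing on a blowup to control powers of an
ideal sheaf, as in Lemma~\ref{lem:big}, is a standard method (see
\cite{BEL}). The slope computations are those of \cite{RT06} and
\cite{HKLP}, and we repeat them in full.

All varieties are complex, projective and irreducible.

\section{Slope stability and vanishing on the blowup}

In this section we recall the definition of slope stability, establish
four lemmas and deduce Theorem~\ref{thm:A}. By \emph{vanishing} we
mean the Kawamata--Viehweg theorem \cite[Theorem~4.3.1]{L04}: if $A$
is a nef and big divisor on a smooth projective variety $Y$, then
$H^i(Y,K_Y+A)=0$ for all $i>0$. Recall that a nef divisor is big if
and only if its top self-intersection is positive. A divisor is called
\emph{free} if its complete linear system has no base point.

Throughout, $X$ is a Fano manifold of dimension $n\geq3$, and
$Z\subset X$ is a smooth curve of genus $g$ with normal bundle $N$.
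Put
\[
d:=-K_X\cdot Z\geq 1,\qquad p:=\deg N=d+2g-2.
\]
Let $\sigma:Y\to X$ be the blowup along $Z$, with exceptional divisor
$E$, and put
\[
L_x:=\sigma^*(-K_X)-xE,\qquad
\epsilon=\epsilon(Z):=\max\{x\mid L_x\text{ is nef}\}.
\]
Then $-K_Y=L_{n-2}$, and $L_x$ is ample for $0<x<\epsilon$.

Our projective bundles parametrize quotients, so $E=\PP(N^*)$, with
tautological class $\xi=-E|_E$. Let $F$ be a fiber of $\pi:E\to Z$.
Then $L_x|_E=x\xi+dF$ numerically, and up to linear equivalence if $Z$
is rational. As $\xi^{n-1}=-p$ and $\xi^{n-2}\cdot F=1$, we get
\begin{equation}\label{eq:E}
L_x^{n-1}\cdot E=x^{n-2}\bigl((n-1)d-px\bigr).
\end{equation}
This number is positive for $0<x<\epsilon$.

By Riemann--Roch, the coefficients of $k^n$ and $k^{n-1}$ in
$\chi(Y,kL_x)$ are
\[
a_0(x)=\frac{L_x^n}{n!},\qquad
a_1(x)=-\frac{K_Y\cdot L_x^{n-1}}{2(n-1)!}.
\]
Write $\tilde a_i(x):=a_i(0)-a_i(x)$. The slope of $X$, and the
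quotient slope of $Z$ at $\lambda\in(0,\epsilon]$, are
\[
\mu(X):=\frac{a_1(0)}{a_0(0)}=\frac n2,\qquad
\mu_\lambda(\cO_Z):=
\frac{\int_0^\lambda\bigl(\tilde a_1(x)+\frac12\tilde a_0'(x)\bigr)dx}
{\int_0^\lambda\tilde a_0(x)\,dx}.
\]

\begin{definition}
$(X,-K_X)$ is \emph{slope stable} with respect to $Z$ if
$\mu_\lambda(\cO_Z)>\mu(X)$ for every $\lambda\in(0,\epsilon]$.
Otherwise $Z$ \emph{destabilizes} $(X,-K_X)$. Slope
\emph{semistability} is defined by the weak inequality. As in
\cite{HKLP}, the endpoint $\lambda=\epsilon$ is included.
\end{definition}

The first lemma is known; see \cite[Section~2]{HKLP}, where the
computation is attributed to Ross, and \cite[Section~3]{F15}.

\begin{lemma}\label{lem:slope}
The difference $\mu_\lambda(\cO_Z)-\mu(X)$ has the same sign as
\[
\Phi(\lambda):=\lambda^{1-n}\int_0^\lambda(n-1-x)\,(L_x^{n-1}\cdot E)\,dx.
\]
If $Z$ destabilizes $(X,-K_X)$, then $\epsilon>n-1$. If
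$\epsilon>n-1$, then $Z\cong\PP^1$.
\end{lemma}

\begin{proof}
Since $\tilde a_0(0)=0$ and $\tilde a_0'(x)=L_x^{n-1}\cdot E/(n-1)!$,
the denominator of $\mu_\lambda(\cO_Z)$ is positive. The first
assertion now follows from
\[
\tilde a_1+\frac12\tilde a_0'-\frac n2\tilde a_0
=\frac{(K_Y+E+L_x)\cdot L_x^{n-1}}{2(n-1)!}
=\frac{(n-1-x)\,E\cdot L_x^{n-1}}{2(n-1)!}.
\]
If $\epsilon\leq n-1$, the integrand is positive on $(0,\epsilon)$, so
$Z$ does not destabilize. If $\epsilon>n-1$, then \eqref{eq:E} is
positive at $x=n-1$, which means $2-2g=d-p>0$.
\end{proof}

\begin{lemma}\label{lem:big}
Assume that $Z\cong\PP^1$.
\begin{enumerate}
\item[(i)] If $L_n$ is nef and big, then
$N\cong\cO(1)^{\oplus(n-1)}$.
\item[(ii)] If $L_{n+1}$ is nef, then it is not big.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $L_{n-1+j}$ is nef and big for an integer $j\geq1$. Then
$L_{n-2+j}$ is ample. By vanishing, the divisors
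\[
-jE=K_Y+L_{n-2+j},\qquad -(j+1)E=K_Y+L_{n-1+j}
\]
have no higher cohomology. They have no nonzero sections either. The
sequence
\[
0\to\cO_Y(-(j+1)E)\to\cO_Y(-jE)\to\cO_E(j\xi)\to0
\]
gives $H^i(Z,\operatorname{Sym}^jN^*)=H^i(E,j\xi)=0$ for all $i$. So
$\operatorname{Sym}^jN^*$ is a sum of copies of $\cO(-1)$.

For $j=1$ this is (i). For $j=2$ it is impossible, because the square
of a line summand of $N^*$ is a summand of $\operatorname{Sym}^2N^*$
of even degree.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $e$ be a positive integer with $e+n-1<2\epsilon$, and put
$D:=L_e$. Assume that $D|_E$ is free. Let $\psi:E\to W\subset\PP^m$ be
the morphism given by its complete linear system, where $W=\psi(E)$.
\begin{enumerate}
\item[(i)] The divisor $D$ is nef.
\item[(ii)] If $D$ is not big, then $\psi$ extends to a morphism
$f:Y\to W$ such that $f^*\cO_W(1)\cong\cO_Y(D)$.
\end{enumerate}
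\end{lemma}

\begin{proof}
The divisor $D-E-K_Y=2L_{(e+n-1)/2}$ is ample, so $H^1(Y,D-E)=0$.
Hence $H^0(Y,D)\to H^0(E,D|_E)$ is surjective, and $|D|$ has no base
point on $E$. In particular $D\cdot C\geq0$ for every curve $C$ that
meets $E$. On a subvariety disjoint from $E$, the divisor $D$ agrees
with $-K_X$ and is therefore ample. This proves (i).

Now assume that $D^n=0$, and fix $y\in Y$. Among the subvarieties
$V\ni y$ with $D^{\dim V}\cdot V=0$, which include $Y$, choose one of
least dimension $k$. Then $k\geq1$ and $D|_V$ is not ample, so $V$
contains a point $z\in E$.

Every $G\in|D|$ through $y$ contains $V$. Otherwise $G\cdot V$ would
be an effective $(k-1)$-cycle through $y$ of $D$-degree zero. As $D$
is nef, each of its components would have $D$-degree zero, contrary to
the choice of $k$.

Thus every member of $|D|$ through $y$ passes through $z$. Since $z$
is not a base point, neither is $y$. So $|D|$ defines a morphism $f$,
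and $f(y)=f(z)$. As $y$ was arbitrary, $f(Y)=f(E)$. By the
surjectivity above, $f|_E$ is $\psi$ followed by a linear embedding,
and this identifies $f(Y)$ with $W$.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $P$ be a Fano manifold of dimension $n$, and let $u:Y\to P$ be a
morphism with $u^*(-K_P)\sim L_0$. Then $u=h\circ\sigma$ for an
isomorphism $h:X\to P$.
\end{lemma}

\begin{proof}
Since $-K_P$ is ample, $u$ is constant on the fibers of $\sigma$. As
$\sigma_*\cO_Y=\cO_X$, we get $u=h\circ\sigma$ with $h^*K_P\sim K_X$.
Since $-K_X$ is ample, $h$ is finite, hence surjective. Its Jacobian
is a nonzero section of $K_X-h^*K_P\sim0$, so $h$ is \'etale. Thus
$\chi(\cO_X)=\deg h\cdot\chi(\cO_P)$. Both Euler characteristics equal
$1$ by vanishing, so $\deg h=1$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:A}}]
Here $L_n$ is ample, so $Z\cong\PP^1$ and
$N\cong\cO(1)^{\oplus(n-1)}$ by Lemmas~\ref{lem:slope} and
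\ref{lem:big}~(i). Hence $d=n+1$ and $E\cong Z\times\PP^{n-2}$, and
$\xi+F$ is the pullback of the hyperplane class of $\PP^{n-2}$. The
divisor $L_{n+1}|_E=(n+1)(\xi+F)$ is free. It defines the projection
to $\PP^{n-2}$ followed by a Veronese embedding.

Apply Lemma~\ref{lem:extend} with $e=n+1$. The divisor $L_{n+1}$ is
nef, so it is not big by Lemma~\ref{lem:big}~(ii). Therefore the
projection extends to $f:Y\to\PP^{n-2}$ with $L_{n+1}\sim(n+1)M$,
where $M$ is the pullback of a hyperplane. For $H:=M+E$ we obtain
\[
L_0\sim(n+1)H,\qquad H|_E\sim F.
\]

The system $|H|$ has no base point outside $E$, because $M$ is free.
It has none on $E$, because $F$ is free and its sections lift: indeed
$M-K_Y$ is ample, so $H^1(Y,M)=0$. Thus $n+1$ general sections of $H$
have no common zero and define $u:Y\to\PP^n$ with
$u^*(-K_{\PP^n})\sim L_0$. By Lemma~\ref{lem:iso}, $X\cong\PP^n$.
Since $d=n+1$, the curve $Z$ is a line.
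\end{proof}

\section{Destabilizing rational curves in a Fano manifold}

By Lemma~\ref{lem:slope}, only rational curves can destabilize, so
from now on $Z\cong\PP^1$. Then $d=p+2$, and the last factor in
\eqref{eq:E} equals $2(n-1)+p(n-1-x)$. Hence
\begin{equation}\label{eq:Phi}
\Phi(\lambda)=\frac{2(n-1)}{n}(n-\lambda)
+p\,\lambda^{1-n}\int_0^\lambda(n-1-x)^2x^{n-2}\,dx.
\end{equation}
The coefficient of $p$ is positive, and its value is
$n-1-\frac{2(n-1)}{n}\lambda+\frac{\lambda^2}{n+1}$. In particular
(cf.\ \cite[Proposition~3.1]{HKLP}),
\begin{equation}\label{eq:cases}
\Phi(\lambda)=
\begin{cases}
\frac{2(n-1)}{n}\,(n-\lambda) & \text{if } p=0,\\[3pt]
\frac{1}{n+1}\,(n^2-1-\lambda^2) & \text{if } p=-1,\\[3pt]
\frac{n-1}{n+1}\,(n+1-\lambda)^2 & \text{if } p=n-1.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:B}}]
For both parts we may assume that $Z$ destabilizes. So
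$\Phi(\lambda)\leq0$ for some $\lambda\in(0,\epsilon]$, and
$\epsilon>n-1$.

If $\epsilon>n$, then (c) holds by Theorem~\ref{thm:A}. Here $p=n-1$,
so $\Phi\geq0$ by \eqref{eq:cases}, which is semistability.

If $\epsilon\leq n$, the first term of \eqref{eq:Phi} is nonnegative,
so $p\leq0$. As $d=p+2\geq 1$, we have $p\in\{0,-1\}$ and
$d\leq2\leq n-1<\epsilon$. A summand $\cO(a)$ of $N$ gives a quotient
$\cO(-a)$ of $N^*$, hence a section $C$ of $\pi$ with
\[
0\leq L_\epsilon\cdot C=d-a\epsilon.
\]
So every summand of $N$ has degree $a\leq0$. If $p=-1$, this gives
(b). If $p=0$, then $N$ is trivial. In that case \eqref{eq:cases}
shows that $\Phi\geq0$ on $(0,\epsilon]$, and that $\Phi(\lambda)=0$
forces $\lambda=\epsilon=n$. This gives (a) together with
semistability.
\end{proof}

The rest of the paper concerns Theorem~\ref{thm:C}. We first describe
its three pairs.

\begin{example}\label{ex:models}
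For $d\in\{1,2\}$ put
$\mathcal V:=\cO_{\PP^1}^{\oplus(n-2)}\oplus\cO_{\PP^1}(2-d)$, and let
\[
\rho:P_d:=\PP(\cO_{\PP^1}\oplus\mathcal V)\to\PP^1.
\]
Let $\eta$ be the tautological class, $T$ a fiber, and $Z_d$ the
section given by the projection onto the first summand. The divisor
$-K_{P_d}=n\eta+dT$ is ample. Clearly $(P_2,Z_2)$ is the pair (a) of
Theorem~\ref{thm:C}. The system $|\eta|$ presents $P_1$ as the blowup
of $\PP^n$ along a linear $\PP^{n-2}$ and contracts $Z_1$, so
$(P_1,Z_1)$ is the pair (b).

The sheaf $\mathcal I_{Z_d}(\eta)$ is a quotient of
$\rho^*\mathcal V$, so it is globally generated. Hence
$L_n=n(\sigma^*\eta-E)+d\,\sigma^*T$ is nef, and
$\epsilon(Z_d)\geq n$. By \eqref{eq:cases}, $\Phi(n)=0$ for $Z_2$ and
$\Phi(n)<0$ for $Z_1$. Likewise a line in $\PP^n$ is cut out by linear
forms, so it has $\epsilon\geq n+1$ and $\Phi(n+1)=0$. Thus all three
curves destabilize. Semistability fails for $Z_1$, and it holds for
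the other two by Theorem~\ref{thm:B}~(2).
\end{example}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:C}}]
By Theorem~\ref{thm:B} and Example~\ref{ex:models}, it remains to take
a destabilizing curve $Z$ with $d\in\{1,2\}$ and
$N^*\cong\mathcal V$, and to show that $(X,Z)\cong(P_d,Z_d)$.

By \eqref{eq:cases}, $\epsilon\geq\sqrt{n^2-1}>n-\frac12$. Since $N^*$
is globally generated, $L_n|_E=n\xi+dF$ is very ample. Apply
Lemma~\ref{lem:extend} with $e=n$. The divisor $L_n$ is nef, so it is
not big by Lemma~\ref{lem:big}~(i). We obtain a retraction $f:Y\to E$
with $L_n\sim f^*(n\xi+dF)$. Put $q:=\pi\circ f$, $M:=f^*\xi$ and
$H:=M+E$. Then
\[
L_0\sim nH+d\,f^*F,\qquad H|_E\sim0.
\]

The composite $q^*N^*\to\cO_Y(M)\to\cO_Y(H)$ is surjective outside $E$
and zero along $E$. Since $M$ is nef and $-K_Y$ is ample,
$H^1(Y,M)=0$, so $H$ has a section that vanishes nowhere on $E$.
Together they give a surjection
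\[
q^*(\cO_Z\oplus N^*)\to\cO_Y(H).
\]
It defines a morphism $u:Y\to P_d$ with $\rho\circ u=q$,
$u^*\eta\sim H$ and $u(E)=Z_d$. Thus $u^*(-K_{P_d})\sim L_0$, and
Lemma~\ref{lem:iso} gives $(X,Z)\cong(P_d,Z_d)$.
\end{proof}

Finally, we recover \cite[Theorem~1.3]{HKLP} without the
classification of Fano threefolds.

\begin{corollary}
Let $X$ be a Fano manifold of dimension $n\geq3$ and Picard number
$1$. If a smooth curve $Z$ destabilizes $(X,-K_X)$, then
$X\cong\PP^n$ and $Z$ is a line.
\end{corollary}

\begin{proof}
The manifolds in cases (a) and (b) of Theorem~\ref{thm:C} have Picard
number $2$.
\end{proof}

\end{document}
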